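# Equivalence of every gapped unfrustrated Heisenberg ladder to a row of singlet dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that every gapped, unfrustrated Heisenberg chain or ladder can be deformed into decoupled singlets, using only unfrustrated two-spin exchange, without closing the gap. The net number of valence bonds crossing a cut is a complete invariant for such deformations. If frustration is allowed, only its parity survives. In particular, the antiferromagnetic two-leg ladder is in the same phase as the $S=1$ chain at every rung coupling at which it has a gap.

---

The gap that Haldane predicted for integer-spin antiferromagnetic chains [1] was long understood through the AKLT valence-bond state [2], which is the ground state of a different Hamiltonian. For $S=1$, the gap of the Heisenberg chain itself has now been established with computer assistance. On all long even rings the ground state is unique and the gap is bounded below by a positive constant [3,4]. This theorem does not say whether the chain can be deformed into a valence-bond state, or into any other gapped magnet.

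White [5] posed that question for the $S=1/2$ ladder with antiferromagnetic rungs. He paired diagonally placed spins into $S=1$'s and found numerically that the gap stays open along two paths from the ladder to the chain. Kim *et al.* [6] related the choice of pairing to the parity of the number of valence bonds crossing a cut, a quantity with a longer history [7]. That parity is now recognized as a symmetry-protected index [8], with rigorous definitions [9,10]. An index, however, can only forbid a path. The known constructions of paths start from matrix product states or other short-range entangled states, and use many-spin interactions [11,12]. I know of no earlier proof that the $S=1$ Heisenberg chain is connected to a ladder.

In this letter I construct gapped paths for *all* gapped unfrustrated Heisenberg ladders, with any number of legs, any spins and any finite range of exchange. The paths consist entirely of Heisenberg models, and they give a complete classification of these systems. The idea is to cut the ladder at widely separated places, each cut being placed so that no net valence bond crosses it.

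The result has two limitations. The gap at the endpoints is a hypothesis, and I do not prove it for the isotropic ladder. The paths also enlarge the unit cell, so they are not the translation-invariant paths of Ref. [5].

I consider $S=1/2$ spins on two rows of sites $a_n$ and $b_n$, with
$$H=\sum_{\{x,y\}}J_{xy}\,\mathbf S_x\cdot\mathbf S_y .\tag{1}$$
The pair $\{a_n,b_n\}$ is rung $n$, and $p(x)$ is the rung of $x$. Put $\epsilon_x=1$ on the $a$ sites and $\epsilon_x=-1$ on the $b$ sites. The couplings are periodic, satisfy $|J_{xy}|\le\bar J$, and vanish for $|p(x)-p(y)|>r$. The model is *unfrustrated* if $\epsilon_x\epsilon_yJ_{xy}\le0$. Any periodic strip with two equally populated sublattices takes this form when each sublattice is listed in order.

I call $H$ *gapped* if, on all long rings whose length $L$ is a multiple of some period, it has a unique ground state and a gap at least $\Delta>0$. A *gapped path* is a continuous family with a common period, range, gap bound and minimum length. The simplest gapped models are the dimer rows
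$$D_k=\sum_n\mathbf S_{a_n}\cdot\mathbf S_{b_{n+k}},\qquad k\in\mathbb Z.\tag{2}$$

**Theorem 1.** *Let $H$ be gapped and unfrustrated. There is exactly one integer $\nu$ such that a gapped path of unfrustrated models joins $H$ to $D_\nu$. Three straight segments suffice. If $H$ is invariant under $a_n\to b_{n+m}$, $b_n\to a_{n+m}$ for some $m$, then $\nu=0$.*

**Theorem 2.** *Let $H$ and $H'$ be gapped models on the same strip, each unfrustrated for its own choice of sublattices. Count the dimers that cross a given cut of the strip in the two coverings supplied by Theorem 1. If the counts have equal parity, a gapped path of Heisenberg models, with unrestricted signs, joins $H$ to $H'$. Otherwise no gapped path of finite-range $SU(2)$-invariant interactions does.*

To apply Theorem 1 to the two-leg ladder, with unit coupling on the legs, let $a_n$ and $b_n$ alternate between the legs in checkerboard fashion. Translation by one rung is then the stated symmetry, with $m=1$. The same holds for the composite spin model
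$$H_c=\sum_j\mathbf T_j\cdot\mathbf T_{j+1}+J_2\sum_j\mathbf S_{j,1}\cdot\mathbf S_{j+1,2},\qquad \mathbf T_j=\mathbf S_{j,1}+\mathbf S_{j+1,2},\tag{3}$$
which is unfrustrated for $J_2<0$.

Each $\mathbf T_j^2$ is conserved, and the sector with all $T_j=1$ is the $S=1$ chain. A sector with $k$ singlets is that chain with $k$ sites removed, raised in energy by $k|J_2|$. Removing sites cannot lower the ground energy, as one sees by restoring them in the maximally mixed state. By Ref. [3], $H_c$ is therefore gapped for all $J_2<0$, and it stays gapped as $J_2\to-\infty$, where it becomes the chain. Both the ladder and $H_c$ have $\nu=0$, which gives the following.

**Corollary.** *At every $J_\perp>0$ for which the ladder is gapped, a gapped path of unfrustrated Heisenberg models joins it to the $S=1$ chain.*

The hypothesis holds for all large $J_\perp$, by Lemma 4 below applied to $D_0$. It also holds at $J_\perp=4$, where Ref. [4] certifies a gap of at least $1.1024$ on even rings.

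Higher spins are handled in the same way. Replace each spin $S$ by $2S$ spins $1/2$, bound by a ferromagnetic coupling strong enough to raise all other sectors above the gap. For a uniform $N$-leg antiferromagnetic ladder with $NS$ an integer, the constituents can be labelled so that translation is the stated symmetry with $m=NS$. Thus this ladder and the spin-$NS$ chain are in the same phase whenever both are gapped.

The proofs use the loop representation [13]. Rotate the $b$ spins by $\pi$ about the $y$ axis. Up to a constant, $-H=\sum\frac12|J_{xy}|O_{xy}$. Here $O_{xy}$ exchanges two spins of the same row, and for opposite rows it is $|c\rangle\langle c|$ with $|c\rangle=|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$.

Draw an imaginary-time line over each site, directed upward for $a$ sites and downward for $b$ sites. Place *links* on each pair at Poisson times of rate $|J_{xy}|/2$. At a link the two lines exchange their outgoing halves. A *system* is a finite set of rungs times a time interval, together with a *wiring* that joins each outgoing end to an incoming end. The trace corresponds to joining top to bottom. All systems below are unfrustrated and obey the bounds $r$ and $\bar J$.

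The lines close into loops, and each configuration is reweighted by $2^{\#\text{loops}}$. Give each loop an independent random color $\sigma=\pm1$, which represents $2\epsilon_xS^z_x$. For space-time points $u$ and $v$, one has $E\sigma_u\sigma_v=P(u\sim v)$, the probability that they lie on one loop.

A new link at $u,v$ splits a loop if $u\sim v$ and merges two loops otherwise. It therefore multiplies the total weight by
$$\tfrac12+\tfrac32P(u\sim v).\tag{4}$$
Because one link changes a weight by at most a factor 2, the links are dominated by Poisson processes of rates $|J_{xy}|$, whatever else is fixed. For the same reason there is a *deletion bound*. The expected number of links whose deletion leaves some property true at their ends is at most $\sum|J_{xy}|\int dt$ times the probability of that property.

Let $\Lambda_R(u)$ be the box of points within $R$ of $u$ in both rung and time. Call $u$ *$R$-long* if its loop leaves this box. This event is decided by the links that touch the box. For a region made of $V$ unit time intervals on single lines,
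$$P(\text{some point of the region is $R$-long})\le CV\sup_vP\big(v\text{ is }(R-r-1)\text{-long}\big),\tag{5}$$
where $v$ ranges within distance $r+1$ of the region. Indeed, the loop of a point in a unit interval passes through the lower end of the interval or through a link attached to it. In the second case, follow the loop from its last passage through that link until it leaves the box. This path survives deletion of the link, so the deletion bound applies.

An *environment* of a box is any system that contains the box and has the couplings of $H$ on all pairs touching it, conditioned in any way on the links that do not touch it. I call $H$ *localized* if
$$P(u\text{ is $\rho$-long})\le Ce^{-c\rho}\tag{6}$$
for all $u$ and $\rho$, in every environment of $\Lambda_\rho(u)$. On rings longer than a fixed $L_0$, the box may wrap around.

To control the environment I use the Lee–Yang theorem of Asano and of Suzuki and Fisher [14], in the following form. That theorem has long been a source of correlation inequalities [15], and has recently given gap bounds in a magnetic field [16].

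**Lemma 1.** *In any system, with any links held fixed, $E\prod_i(1+\lambda_i\sigma_{u_i})\neq0$ whenever all $\operatorname{Re}\lambda_i>0$.*

*Proof.* Discretize time. The system becomes a network of vertices with incoming legs $1,3$ and outgoing legs $2,4$, paired in the two possible ways with weights proportional to $\cos^2\phi$ and $\sin^2\phi$. Assign a factor $z_i$ to each leg of color $-1$. The vertex polynomial is
$$\cos^2\phi\,(1+z_1z_2)(1+z_3z_4)+\sin^2\phi\,(1+z_1z_4)(1+z_3z_2).$$
It equals $\det[1+U\,\mathrm{diag}(z_1,z_3)\,U^T\mathrm{diag}(z_2,z_4)]$, with $U$ the rotation by $\phi$ (compare Ref. [17]). Hence it has no zero when all $|z_i|<1$.

Joining two legs is the Asano contraction $A+Bz+B'w+Dzw\mapsto A+D\zeta$, which preserves this property [14]. A marked point contributes $\zeta=(1-\lambda)/(1+\lambda)$. Hurwitz's theorem permits $\zeta=1$ on unmarked edges, and also permits the continuum limit. ∎

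Now single out a set $B$ of $n$ ends, wired among themselves by $\xi$, and put $\chi^\xi_u=\sum_{b\in B}P^\xi(u\sim b)$.

**Lemma 2.** *For any two wirings $\xi,\xi'$ of $B$, with an absolute constant $C$,*
$$\chi_u^\xi\le(1+n^2)\,\chi_u^{\xi'},\tag{7}$$
$$|P^\xi(u\sim v)-P^{\xi'}(u\sim v)|\le C\Big[(\chi^\xi_u\chi^\xi_v)^{1/2}+(\chi^{\xi'}_u\chi^{\xi'}_v)^{1/2}\Big].\tag{8}$$

*Proof.* Reweight $P^\xi$ by $\prod_{b\in B}(1+\lambda\sigma_b)$. Let $Z(\lambda)$ be the normalization, $m_u(\lambda)$ the mean of $\sigma_u$, and $K(\lambda)$ the covariance of $\sigma_u$ and $\sigma_v$. At $\lambda=1$ every end in $B$ has color $+1$, and each loop through $B$ has weight one. Thus $m_u(1)$ and $K(1)$ do not depend on $\xi$.

The polynomial $Z$ is even, so Lemma 1 gives $Z=\prod_j(1+\lambda^2/t_j^2)$ with real $t_j$. Its quadratic coefficient shows that $\sum_jt_j^{-2}\le n^2/2$. Lemma 1 also gives $1+sm_u(\lambda)\ne0$ for $\operatorname{Re}s,\operatorname{Re}\lambda>0$, so $\operatorname{Re}m_u\ge0$ in the right half-plane. An odd real rational function with this property has the Foster form [18]
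$$m_u(\lambda)=\lambda\Big(\alpha_0+\sum_j\frac{\alpha_j}{\lambda^2+t_j^2}\Big),\qquad\alpha_j\ge0.\tag{9}$$
Since $m_u'(0)=\chi_u$, it follows that $m_u(1)\le\chi_u\le(1+n^2)m_u(1)$. This proves (7).

For (8), put $\theta=(\chi_u\chi_v)^{1/2}$. As $K(0)=P^\xi(u\sim v)$, it suffices to show $|K(1)-K(0)|\le C\theta$. We may assume $\theta\le1$, and we may replace a vanishing $\chi$ by a small positive upper bound.

In the sector $|\arg\lambda|\le\pi/4$, Eq. (9) gives $|m_u|\le|\lambda|\chi_u$. Lemma 1 says that
$$(s^{-1}+m_u)(s'^{-1}+m_v)+K\neq0\qquad(\operatorname{Re}s,\operatorname{Re}s'>0).$$
For any $\zeta$ with $\operatorname{Re}\zeta>|\lambda|\theta$, the two factors can be made equal to $\zeta(\chi_u/\chi_v)^{\pm1/2}$. Hence $K\ne-\zeta^2$, which means $|\operatorname{Im}\sqrt K|\le|\lambda|\theta$.

Fix $0<\lambda_0\le1$. On the disc $|\lambda-\lambda_0|<\lambda_0/2$ we now have $\operatorname{Re}K\ge-9/4$, while $|K(\lambda_0)|\le1$. The Borel–Carathéodory inequality bounds $|K|$ by a constant on the disc of half the radius. On that disc $|\operatorname{Im}K|\le2|\lambda|\theta|K|^{1/2}\le C\lambda_0\theta$. The gradient estimate for harmonic functions gives $|K'(\lambda_0)|\le C\theta$, and we integrate over $\lambda_0$. ∎

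Equation (7) says that boundary conditions change connection probabilities by at most a polynomial factor. This yields a finite-size criterion in the spirit of Ref. [19].

**Lemma 3.** *There are $c_0>0$ and $R_0$, depending only on $r$ and $\bar J$, with the following property. Suppose that, for one $R\ge R_0$, every $u$ has some environment of $\Lambda_R(u)$ in which*
$$P(u\text{ is $R/2$-long})\le c_0R^{-8}.\tag{10}$$
*Then $H$ is localized, with constants depending only on $R$, $r$ and $\bar J$.*

*Proof.* Let $\Lambda=\Lambda_R(u)$, and fix all links not contained in $\Lambda$. Cut the lines at the top and bottom of $\Lambda$, and wherever a fixed link is attached inside it. This creates $n$ ends, on which the outside acts as a wiring $\xi$. They lie in the set $\partial\Lambda$ formed by the top, the bottom, and the lines within $r$ of the sides.

Another wiring heals every interior cut and joins top to bottom. It gives the law $P^0$ of the isolated box, whatever the positions of the cuts. Put $q=\sup_{v\in\partial\Lambda}P^0(u\sim v)$. By (7),
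$$P^\xi(u\text{ is $R$-long})\le2n^3q.$$
Conversely, make one extra cut at a given $v\in\partial\Lambda$ and heal it in $\xi$. Then (7) gives
$$P^0(u\sim v)\le2(n+2)^3P^\xi(\text{the loop of $u$ meets }\partial\Lambda).$$
By Poisson domination, $En^3\le CR^3$, and $n\le CR$ with probability at least $1/2$. Average the first bound in an arbitrary environment, and the second in the environment of (10). The result is
$$P(u\text{ is $R$-long})\le Cc_0R^{-2}$$
in every environment.

Tile space-time by blocks of side about $R$, and call a block bad if it contains a $2R$-long point. Badness is decided by the links touching the $2R$-neighborhood of the block. Given all other links, its probability is at most $Cc_0$, by (5). Any $k$ blocks contain a fixed fraction of well-separated ones, so they are all bad with probability at most $(Cc_0)^{k/C'}$.

If $u$ is $\rho$-long and $\rho>20R$, every block visited by its loop is bad. These include a connected chain of order $\rho/R$ blocks, starting at $u$ and lying inside $\Lambda_{\rho/2}(u)$. There are only exponentially many chains, so a small $c_0$ gives (6). ∎

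**Lemma 4.** *An unfrustrated model is gapped if and only if it is localized. All unfrustrated models of range $r$ sufficiently close to a gapped one are localized and gapped, with common constants.*

*Proof.* Suppose $H$ is gapped. On a long ring, as $\beta\to\infty$,
$$P\big((x,0)\sim(y,t)\big)\to4\big|\langle S^z_xe^{-|t|(H-E_0)}S^z_y\rangle\big|\le Ce^{-c(|p(x)-p(y)|+|t|)}.$$
For $|t|$ up to a fixed multiple of the distance, this is the exponential clustering theorem in imaginary time [20]. For larger $|t|$ it follows from the gap directly. A loop leaves a box through the top, the bottom, or a link crossing a side. Summing over these with the deletion bound gives (10) for large $R$. So $H$ is localized.

Conversely, suppose $H$ is localized, and fix a ring with $L\ge L_0$. Constants written $C_L$ may depend on $L$, but the rates do not. In the thermal trace, $S^z_{\rm tot}$ vanishes unless a loop winds in time. Thus $\langle(S^z_{\rm tot})^2\rangle_\beta\le C_Le^{-c\beta}$. Letting $\beta\to\infty$ shows that every nonsinglet level lies at least $c$ above the ground state.

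The singlets are spanned by the products $|\eta\rangle$ of states $|c\rangle$, where $\eta$ pairs the $a$ sites with the $b$ sites. The element $Z(\eta,\xi)=\langle\eta|e^{-TH}|\xi\rangle$ is, up to a common factor, the weight of the system with top wiring $\eta$ and bottom wiring $\xi$. Exchanging two partners in $\eta$ adds a link at the top, and so multiplies $Z$ by (4).

A loop from the top reaches the bottom with probability at most $C_Le^{-cT}$. By (8), the factor (4) depends on $\xi$ only up to $C_Le^{-cT}$. Any two pairings differ by at most $L$ exchanges. Hence all $2\times2$ minors of $Z$ are at most $C_Le^{-cT}\|e^{-TH}\|^2$. Letting $T\to\infty$, the lowest singlet is simple and lies at least $c$ below the next. So $H$ is gapped.

Finally, a localized model satisfies (10) with room to spare at some $R$, in the isolated box of radius $2R$. That probability is continuous in finitely many couplings. Nearby models therefore satisfy (10) at the same $R$. ∎

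By compactness, a continuous family of unfrustrated models with a common period and range is a gapped path as soon as each member is gapped.

I turn next to the integer $\nu$. Let $\Lambda_\rho(n,t)$ be the box centered on rung $n$ at time $t$. Define
$$\nu_\rho(n,t)=\sum_{x:\,p(x)\le n}\epsilon_x\,\mathbf 1\big[\text{the loop of $(x,t)$ lies in }\Lambda_\rho(n,t)\big].\tag{11}$$
A loop inside a box crosses time $t$ equally often upward and downward. It therefore contributes only if it *straddles* the cut between rungs $n$ and $n+1$, that is, meets time $t$ on both sides of it.

**Lemma 5.** *If $H$ is localized, there is an integer $\nu(H)$ such that $P(\nu_\rho(n,t)=\nu(H))\ge1-o(1)$ as $\rho\to\infty$, in every environment of $\Lambda_{5\rho}(n,t)$. The error depends only on the localization constants.*

*Proof.* I first show that the law of the set $\omega$ of links touching $\Lambda_\rho$ is independent of the environment of $\Lambda_{5\rho}$, up to $o(1)$ in total variation. Fix the links not contained in $\Lambda_{5\rho}$, as in Lemma 3. With probability $1-o(1)$ there are at most $\rho^2$ ends.

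Let $W^\xi(\omega)$ be the total weight at fixed $\omega$. Adding a link to $\omega$ multiplies it by (4). To reach the outer ends, a loop from that link must pass through a $\rho$-long point at distance about $3\rho$ from the center. By (5) and (6) this has probability at most $C\rho^2e^{-c\rho}$, for every $\omega$ and $\xi$, and also in the isolated box. Equation (8) then gives
$$\frac{W^\xi(\omega)}{W^\xi(\emptyset)}=\big(1+O(e^{-c\rho/2})\big)^{|\omega|}\,\frac{W^0(\omega)}{W^0(\emptyset)}.$$
Under both laws $|\omega|\le\rho^3$ with probability $1-o(1)$, so the claim follows.

Now take a large ring and $n'=n+12\rho$. With probability $1-o(1)$, no point at time $t$ between rungs $n-2\rho$ and $n'+2\rho$ is $\rho/2$-long. Consider the loops through these points. For $n\le k\le n'$, those that straddle cut $k$ lie in $\Lambda_\rho(k,t)$. Hence both $\nu_\rho(k,t)$ and $\nu_{\rho+1}(k,t)$ equal the sum of $\epsilon_x$ over the sites with $p(x)\le k$ on these loops. Advancing $k$ adds one $a$ site and one $b$ site, so this sum is independent of $k$.

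Thus $\nu_\rho(n,t)=\nu_\rho(n',t)$ with probability $1-o(1)$. But by the first part, conditioning on the second variable changes the law of the first by only $o(1)$. That law must be concentrated on one integer. The same identities show that the integer is independent of $n$ and of large $\rho$. It is independent of $t$ by time-translation invariance. ∎

Four properties of $\nu$ follow.

- It is constant along gapped unfrustrated paths. The error in Lemma 5 is locally uniform by Lemma 4, and at fixed $\rho$ the law of $\nu_\rho$ in a finite system is continuous in the couplings.
- One has $\nu(D_k)=k$, since each loop of $D_k$ occupies one dimer.
- Renaming $b_{n+k}$ as $b_n$ lowers $\nu$ by $k$, since it moves $k$ of the $b$ sites across the cut.
- The symmetry in Theorem 1 reverses $\epsilon$ and shifts the cut, so it forces $\nu=-\nu$.

It remains to construct the path, and the main step is the cutting. A weakened cut is a line defect in space-time, and it could bind infinitely long loops, which represent free spins. I show that it does not when $\nu=0$. The argument adapts the local surgery of percolation theory, together with the principle that a line cannot spoil mixing in two dimensions [21].

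**Lemma 6.** *Let $H$ be localized with $\nu(H)=0$. Suppose $|J_{xy}|\ge\kappa>0$ on all pairs $a_na_{n+1}$, $b_nb_{n+1}$ and $a_nb_n$. Form $H_s$ by multiplying by $1-s$ every coupling across the cuts $n\in\ell\mathbb Z$. If $\ell$ is a large enough multiple of the period, then $H_s$ is localized for all $0\le s\le1$.*

*Proof.* I verify (10) at one large $R$, uniformly in $s$, and then take $\ell>10R$. Boxes that touch no weakened pair satisfy (10) by (6). For the others, use as environment a large ring with a single weakened cut, between rungs $0$ and $1$.

Put $T=\sqrt R$, and condition on all links outside the slab $|t|\le T$. Say that the slab is *crossed* if a piece of a loop runs from its bottom to its top while staying in the slab and in $|p|\le2R$. I claim that this has probability at most $1-c_1$, with $c_1>0$ independent of $R$ and $s$.

For an integer $d$ and a time $\delta$, consider three events.

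1. No point $(x,0)$ with $d\le|p(x)|\le2R$ is $\rho_x$-long, where $\rho_x=\min(|p(x)|/100,\,T/2)$.
2. One has $\nu_{d/10}(-2d,0)=\nu_{d/10}(2d,0)=0$.
3. No link touches the window formed by the rungs $|n|\le d$ and the times $[0,\delta]$.

For large $d$ and $R$, all the boxes needed for events 1 and 2 lie in the slab and avoid the weakened pairs. Choose $d$ large, then $\delta$ small, then $R$ large. By (6), Lemma 5 and Poisson domination, the three events hold together with probability at least $1/2$.

Assume that they do. Call the loops through the points in event 1 *outer*. They stay in $|t|\le T/2$ and do not come near the cut. Let $X$ be the set of sites $x$ with $|p(x)|<d$ for which $(x,0)$ is not on an outer loop. Split it into $X_-$ and $X_+$, on the left and right of the cut.

Each of $X_\pm$ contains equally many $a$ and $b$ sites. To see this, note that an outer loop straddling cut $-2d$ lies in $\Lambda_{d/10}(-2d,0)$. Conversely, every loop in that box which meets time $0$ is outer. Each outer loop has total $\epsilon$ zero at time $0$. Hence the sum of $\epsilon_x$ over the sites on outer loops with $-2d<p(x)\le0$ is $-\nu_{d/10}(-2d,0)=0$. The remaining sites of these rungs form $X_-$, so their sum is also zero. The same argument applies to $X_+$.

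Pair each $a$ site of $X_-$ with a $b$ site of $X_-$. For each pair, insert links in the window as follows. Use exchanges along the two rows to carry the pair to rung $0$, place a link on $a_0b_0$, and undo the exchanges. Do the same for $X_+$, using rung $1$. This takes $k\le Cd^2$ links. None crosses the cut, so all have rate at least $\kappa/2$.

After the insertion, a line entering the window from below at a site of $X$ returns to time $0$. A line entering at any other site leaves at that same site. The outer loops therefore remain closed and confined to $|t|\le T/2$. A crossing piece would have to make its last visit to time $0$ at a site of $X$, heading upward, and this is impossible.

Given the links outside the window, the prescribed ordered sequence has at least $(\kappa\delta/4)^k/k!$ times the weight of the empty window. This proves the claim.

Now let $u$ be within $R+r+1$ of the cut and $R/2$-long. If its loop first leaves the box through the top or bottom, it crosses $\lfloor\sqrt R/4\rfloor$ prescribed disjoint slabs. Each crossing is decided by the links in its own slab. If the loop first leaves through a side, the box contains an $R/10$-long point at distance at least $R/5$ from the cut, and (5) and (6) apply. Altogether,
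$$P(u\text{ is $R/2$-long})\le2(1-c_1)^{\lfloor\sqrt R/4\rfloor}+CR^2e^{-cR/10}.$$
This is less than $c_0R^{-8}$ for large $R$, and Lemma 3 applies. ∎

*Proof of Theorem 1.* Rename the $b$ sites so that $\nu(H)=0$. The first segment turns on
$$\kappa\sum_n\big(\mathbf S_{a_n}\cdot\mathbf S_{b_n}-\mathbf S_{a_n}\cdot\mathbf S_{a_{n+1}}-\mathbf S_{b_n}\cdot\mathbf S_{b_{n+1}}\big).$$
For small $\kappa$ this preserves the gap, by Lemma 4, and hence preserves $\nu$.

The second segment is the family $H_s$ of Lemma 6, which is gapped by Lemma 4. It ends in a sum of identical, decoupled blocks of $\ell$ rungs.

The third segment runs linearly from there to $D_0$. Before its endpoint, each block is connected and unfrustrated and has equal sublattices. By the Lieb–Mattis theorem [22], its ground state is a unique singlet. The gap of a block is thus continuous and positive on the whole closed segment.

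In the original labels, $D_0$ is $D_{\nu(H)}$. Uniqueness and the symmetry statement are among the properties of $\nu$ listed above. ∎

*Proof of Theorem 2.* By Theorem 1 it suffices to treat two periodic dimer coverings. Two dimers $(xy)(zw)$ can be changed into $(xz)(yw)$ by linear interpolation. The four spins then form an antiferromagnetic square, which has a unique ground state [22]. Such a flip can be made in all periods at once.

Choose cuts with a large common period. A flip removes any two dimers crossing the same cut, so we can leave at most one there. If one remains, flips move its ends to prescribed neighboring sites. The other sites are now paired within blocks, and any two pairings of a finite set are related by flips. Coverings of equal parity are therefore connected.

The converse is the twist argument of Ref. [9]. Put $U=\exp(2\pi i\sum_xj_xS^z_x/L)$, where $j_x\in\{1,\dots,L\}$ is the position along the strip and the given cut is the seam. In a unique $SU(2)$-invariant ground state, $\langle U\rangle$ is real. The Lieb–Schultz–Mattis estimate [23] gives $1-\langle U\rangle^2\le C/(L\Delta)$. For large $L$, the sign of $\langle U\rangle$ is thus constant along a gapped path. In a dimer state $\langle U\rangle=\prod\cos[\pi(j_x-j_y)/L]$, and the negative factors are exactly those of the dimers crossing the seam. ∎

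These results show what the shift of one leg in Ref. [5] accomplishes. The $S=1$ chain is equivalent to a covering with one dimer between successive composite spins. When those spins sit on diagonals, the dimers are the rungs of the ladder. When they sit on rungs, one dimer crosses each vertical cut, and no $SU(2)$-invariant path to rung singlets exists, in agreement with Refs. [6,8,9]. The two theorems also differ: $D_0$ and $D_2$ are in the same phase, but every gapped Heisenberg path between them must violate the sign condition for the given sublattices.

For unfrustrated ladders, the question of equivalence is thereby reduced to the existence of a gap. Any proof of a gap, for the isotropic ladder or for a chain with $S\ge2$, now supplies a path to decoupled singlets as well. Whether the path can always be chosen to preserve the original unit cell remains open.
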